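\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\PN}{\textup{$\beta$-\textsc{Projected-Nadler}}}
\newcommand{\CLO}{\textup{\textsc{Continuous-LocalOpt}}}
\newcommand{\HLO}{\textup{$\beta$-\textsc{H\"older-LocalOpt}}}
\newcommand{\dist}{\operatorname{dist}}

\title{Short Proofs for Fixed Points of Set-Valued Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vlatakis-Gkaragkounis and Xiong proved that \textsc{Projected-Nadler}, the
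search problem attached to Nadler's fixed-point theorem, is $\CLS$-complete.
We give a simpler proof. Membership follows from one direct reduction to \CLO,
in which a maximum over $n+1$ shifted grids replaces simplicial interpolation.
We also give a short proof of their strong converse to Nadler's theorem, by
obtaining the contracting metric as the limit of one geometrically convergent
recursion. Both theorems are proved in full.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

An iteration whose update shrinks distances converges to a fixed point. This
is Banach's principle, and Nadler showed that a fixed point still exists when
the update is a set-valued contraction in the Hausdorff distance
\cite{Nad69}. For single-valued maps, two further facts are known. Finding
the fixed point is $\CLS$-complete when the metric is part of the input
\cite{DP11,DTZ18,FGMS17}, and a suitably convergent iteration becomes a
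contraction after a change of metric \cite{Jan67,Mey67,Lea77,DTZ18}.
Vlatakis-Gkaragkounis and Xiong \cite{VX26} recently carried both facts over
to correspondences. Their main theorem is that \PN{} is $\CLS$-complete for
every fixed rational $\beta\in(0,1]$.

\paragraph{The regularity barrier.}
The hardness half of that theorem is short, and the work lies in membership.
The natural update $P$, which projects $x$ onto $F(x)$, is only claimed to be
$\beta$-H\"older, whereas continuous local search requires Lipschitz maps.
The proof in \cite{VX26} first reduces to a H\"older version of local search
and then interpolates over a Kuhn triangulation. It has to sort coordinates
inside a circuit, match affine pieces across the faces of simplices and cubes,
and derive a global Lipschitz bound by subdividing segments. We address the
following question.
\begin{center}
\fbox{\begin{minipage}{0.88\linewidth}
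\textit{Can the required Lipschitz maps be written down by a formula that
makes their regularity evident?}
\end{minipage}}
\end{center}

\subsection{Our contributions and techniques}

\paragraph{1. A direct proof of $\CLS$-completeness.}
Cover the domain by $n+1$ grids, shifted along the diagonal. Over each cube,
erect a steep pyramid and cut it off at the value of a given function $g$ at
one point of that cube. Let $\widetilde g$ be the upper envelope of these
truncated pyramids. It is Lipschitz because it is a maximum of Lipschitz
functions. By the pigeonhole principle, every point lies well inside one of
its $n+1$ cubes, so $\widetilde g(x)$ is sandwiched between two nearby values
of $g$ (Lemma~\ref{lem:envelope}). This sandwich is all the reduction needs:
every local optimum of the smoothed instance points to an answer of the
original one. There is no triangulation and no intermediate problem.

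The closest earlier construction is \cite[Theorem~E.1]{FGHS23}, which
approximates a purportedly Lipschitz circuit by a linear circuit using a
median of samples. Sampling along the diagonal so that each coordinate spoils
at most one sample is a standard device \cite{CDT09}, and our formula is in
the spirit of McShane's extension \cite{McS34}. Lemma~\ref{lem:envelope}
combines these ideas and is proved from scratch. The residual potential is
taken from \cite{DP11,VX26}. The hardness reduction is that of \cite{VX26},
which builds on \cite{DTZ18}; we include it for completeness and claim no
novelty for it.

\paragraph{2. A short proof of the converse.}
Following Meyers's scheme, \cite{VX26} constructs a nonexpansive metric,
weights it by a discontinuous rank, passes to shortest chains, and then
recovers positivity and the error bounds by analyzing those chains. We
instead solve the single equation
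\[
 \rho(x,y)=\sigma(x,y)+c^{-1}H_\rho(F(x),F(y))
\]
for an explicit metric $\sigma$. A solution is at least $\sigma$, so it
separates points, and it visibly makes $F$ a $c$-contraction. Recursions of
this type define the branching distances of transition systems \cite{dAFS09},
and one with coefficient $1$ is a step in \cite{VX26}. Our coefficient exceeds
$1$, and the new ingredient is a choice of $\sigma$ for which the recursion
still converges. A related result of Rypka \cite{Ryp17} changes the metric on
the space of compact sets rather than on the underlying space.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:complexity}
and~\ref{sec:converse} state the two theorems, and
Appendices~\ref{app:complexity} and~\ref{app:converse} prove them
independently of each other. No result of \cite{VX26} is assumed.

\section{Preliminaries}
\label{sec:prelim}

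\paragraph{Computational model.}
Numerical parameters are rationals written in binary. Circuits use rational
constants and the gates $+,-,\times,\min,\max,>$, the last of which outputs
$0$ or $1$. A reduction consists of a polynomial-time map on instances and a
polynomial-time decoder that turns each answer to the target instance into an
answer to the source instance.

\paragraph{Well-behaved circuits.}
A multiplication is \emph{true} if neither factor is a constant gate. A
circuit of description length $N$ is \emph{well-behaved} if no path to an
output has more than $\log_2N$ true multiplications. Such circuits can be
evaluated exactly in polynomial time \cite[Lemma~3.3]{FGHS23}. The composition
of two of them, of lengths $N_1$ and $N_2$, is well-behaved once padded to
length at least $N_1N_2$. We pad in this way without comment.

\paragraph{Correspondences and Hausdorff distance.}
For a bounded pseudometric $\rho$ on $X$ and nonempty sets $A,B\subseteq X$,
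put $\dist_\rho(a,B)=\inf_{b\in B}\rho(a,b)$ and
\[
 H_\rho(A,B)=\max\Bigl\{\sup_{a\in A}\dist_\rho(a,B),\
 \sup_{b\in B}\dist_\rho(b,A)\Bigr\}.
\]
Then $H_\rho$ is a pseudometric on nonempty subsets, and the definition gives
\begin{equation}
 |H_\rho(A,B)-H_{\rho'}(A,B)|\le\sup_{A\times B}|\rho-\rho'|.
 \label{eq:perturb}
\end{equation}
We write $\mathcal K(X)$ for the nonempty compact subsets of a metric space
$X$. For $F\colon X\to\mathcal K(X)$, let $F^{[0]}(x)=\{x\}$ and
$F^{[t+1]}(x)=\bigcup_{y\in F^{[t]}(x)}F(y)$. An \emph{endpoint} of $F$ is a
point $x^*$ with $F(x^*)=\{x^*\}$.

\section{Nadler's Problem and Its Complexity}
\label{sec:complexity}

Let $X=[0,1]^n$, where $n$ is part of the input, and fix a rational
$\beta\in(0,1]$. In the following problem from \cite{VX26}, one should think
of $\Pi(x,z)$ as a point of $F(x)$ that is nearest, or almost nearest, to $z$.

\begin{definition}[\PN]
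The input is a pair of well-behaved circuits $\Pi\colon X\times X\to X$ and
$d\colon X\times X\to[0,D]$, with positive rationals
$\varepsilon_1,\varepsilon_2,L_P,L_d,D$ and $k<1$ such that
$\varepsilon_2<(1-k)\varepsilon_1$. It is promised that $d$ is a complete
metric. With $P(x)=\Pi(x,x)$ and $r(x)=d(x,P(x))$, the task is to find one of
the following, all points being in $X$:
\begin{itemize}
\item[\textup{(N1)}] $x$ with $r(x)\le\varepsilon_1$;
\item[\textup{(N2)}] $x,y,z$ with $d(u,v)>k\,d(x,y)+\varepsilon_2$, where
either $u=\Pi(x,z)$ and $v=\Pi(y,u)$, or $u=\Pi(y,z)$ and $v=\Pi(x,u)$;
\item[\textup{(N3)}] $x,y$ with $\|P(x)-P(y)\|_1>L_P\|x-y\|_1^\beta$;
\item[\textup{(N4)}] $a\ne b$ and $a'\ne b'$ with
$|d(a,b)-d(a',b')|>L_d(\|a-a'\|_1+\|b-b'\|_1)$.
\end{itemize}
\end{definition}

\noindent Since $\beta$ is a fixed rational, (N3) can be checked exactly by
raising both sides to a fixed integer power.

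\begin{definition}[\CLO]
Given well-behaved circuits $f\colon X\to X$ and $p\colon X\to[0,1]$ and
rationals $\delta,\lambda>0$, find one of the following:
\begin{itemize}
\item[\textup{(CO1)}] $x$ with $p(f(x))\ge p(x)-\delta$;
\item[\textup{(CO2)}] $x,y$ with $\|f(x)-f(y)\|_1>\lambda\|x-y\|_1$;
\item[\textup{(CO3)}] $x,y$ with $|p(x)-p(y)|>\lambda\|x-y\|_1$.
\end{itemize}
\end{definition}

\paragraph{Continuous local search.}
The class $\CLS$ is defined by reducibility to the case $n=3$ \cite{DP11},
and \CLO{} remains $\CLS$-complete when $n$ is part of the input
\cite{FGHS23}. Like \cite{VX26}, we use the $n$-dimensional problem. This fact
serves only to name the class: both reductions below preserve $n$.

\begin{theorem}[{\cite[Theorem~3.2]{VX26}}]
\label{thm:main}
For each fixed rational $\beta\in(0,1]$, the problems \PN{} and \CLO{} reduce
to each other in polynomial time. Hence \PN{} is $\CLS$-complete.
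\end{theorem}

\noindent As in \cite{VX26}, membership holds even without the promise on $d$,
while the hard instances have a genuine complete metric and exact projections.
The proof is in Appendix~\ref{app:complexity}.

\section{The Converse to Nadler's Theorem}
\label{sec:converse}

The second theorem applies when all branches of a set-valued iteration
approach one endpoint.

\begin{theorem}[cf.\ {\cite[Theorem~4.1]{VX26}}]
\label{thm:converse}
Let $(X,d)$ be a compact metric space, and let $F\colon X\to\mathcal K(X)$ be
continuous for $H_d$, with an endpoint $x^*$. Assume that
\[
 e_t(x):=H_d\bigl(F^{[t]}(x),\{x^*\}\bigr)
\]
tends to $0$ for each $x\in X$, and does so uniformly on some open
neighborhood $U$ of $x^*$. For every $c\in(0,1)$ and $\varepsilon>0$, there is
a metric $D_{c,\varepsilon}$ on $X$ such that:
\begin{enumerate}
\item $D_{c,\varepsilon}$ induces the topology of $d$, and is therefore
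compact and complete;
\item $H_{D_{c,\varepsilon}}(F(x),F(y))\le c\,D_{c,\varepsilon}(x,y)$ for all
$x,y\in X$;
\item $D_{c,\varepsilon}(x,y)\le\varepsilon$ implies $d(x,y)\le\varepsilon$,
for all $x,y\in X$.
\end{enumerate}
\end{theorem}

\noindent Property~3 implies both transfer bounds of \cite{VX26}, which
conclude $d(x,x^*)\le2\varepsilon$ when $y=x^*$, and
$\min\{d(x,y),d(x,x^*),d(y,x^*)\}\le2\varepsilon$ in general. The proof is in
Appendix~\ref{app:converse}.

\section{Conclusion and Further Directions}

The complexity theorem rests on one maximum formula, and the converse on one
recursion. Our proof of the converse leaves two matters untouched.
\begin{enumerate}
\item \textbf{Noncompact spaces.} The single-valued theorem of \cite{DTZ18}
covers proper metric spaces. Can the recursion be adapted to correspondences
on such spaces?
\item \textbf{Computing the metric.} The metric $\sigma$ involves distances to
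the iterated images of $X$. For which correspondences can the resulting
contracting metric be evaluated efficiently?
\end{enumerate}

\appendix

\section{Omitted Proofs in Section~\ref{sec:complexity}}
\label{app:complexity}

Throughout this appendix, Lipschitz constants refer to the $\ell_1$ norm.

\subsection{A Lipschitz envelope}

\begin{lemma}[Sandwich by nearby values]
\label{lem:envelope}
Let $\eta\in(0,1]$ be rational and put $M=2n(n+1)/\eta$. To each $x\in X$ one
can assign a set $S(x)\subseteq X$ of at most $n+1$ points, all within
$\ell_1$-distance $\eta$ of $x$, with the following property. Every
well-behaved circuit $g\colon X\to[0,1]$ can be transformed into a
well-behaved circuit $\widetilde g$ that is $M$-Lipschitz and satisfies
\begin{equation}
 \min_{a\in S(x)}g(a)\ \le\ \widetilde g(x)\ \le\ \max_{a\in S(x)}g(a)
 \qquad\text{for all }x\in X.
 \label{eq:sandwich}
\end{equation}
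Both $S(x)$, for rational $x$, and the circuit $\widetilde g$ can be computed
in polynomial time.
\end{lemma}

\begin{proof}
Put $h=\eta/n$ and $s=h/(n+1)$, so that $M=2/s$. For $j=0,\ldots,n$, the
$j$th grid partitions $\mathbb R^n$ into the cubes $Q=c+[0,h)^n$ with corners
$c\in(js+h\mathbb Z)^n$. Let $\mathcal Q$ be the finite family of cubes, from
all these grids, that meet $X$. For $Q\in\mathcal Q$ with corner $c$, let
$a_Q=\max\{c,0\}$, taken coordinatewise, which lies in $Q\cap X$. Let
$\phi_Q(x)$ be the $\ell_1$-distance from $x$ to $\mathbb R^n\setminus Q$.
Define
\begin{equation}
 \widetilde g(x)=\max_{Q\in\mathcal Q}\ \min\{g(a_Q),\,M\phi_Q(x)\},
 \qquad S(x)=\{a_Q: x\in Q\in\mathcal Q\}.
 \label{eq:envelope}
\end{equation}
Each term of the maximum is $M$-Lipschitz, so $\widetilde g$ is too. Each grid
contributes one point to $S(x)$, at distance at most $nh=\eta$ from $x$.

\paragraph{The sandwich.}
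The terms in \eqref{eq:envelope} are nonnegative and vanish when $x\notin Q$,
so only the $n+1$ cubes containing $x$ matter. This gives the upper bound in
\eqref{eq:sandwich}. For these cubes,
\begin{equation}
 \phi_Q(x)=\min_i\min\{x_i-c_i,\ c_i+h-x_i\}.
 \label{eq:wall}
\end{equation}
The $n+1$ sets $js+h\mathbb Z$ partition $s\mathbb Z$, and each of the $n$
coordinates $x_i$ is at distance less than $s/2$ from at most one point of
$s\mathbb Z$. Hence, for some $j$, every coordinate is at distance at least
$s/2$ from $js+h\mathbb Z$. The cube $Q$ of that grid containing $x$ has
$M\phi_Q(x)\ge1$, so its term equals $g(a_Q)$. This gives the lower bound.

\paragraph{The circuit.}
In the $j$th grid, the cube containing $x$ has corner
$c_i=js+h\lfloor(x_i-js)/h\rfloor$. The floor is an integer in $[-1,1/h]$.
Binary search finds it with $O(\log(2/h))$ comparisons, additions, and
multiplications by constants. From the corners we obtain $S(x)$, and then
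$\widetilde g(x)$ by \eqref{eq:envelope} and \eqref{eq:wall}, using $n+1$
parallel copies of $g$. There are no true multiplications outside these
copies, so the circuit is well-behaved.
\end{proof}

\subsection{The $\CLS$-membership of $\beta$-\textsc{Projected-Nadler}}

\begin{lemma}
\label{lem:membership}
\PN{} reduces to \CLO, whether or not the circuit $d$ computes a metric.
\end{lemma}

\begin{proof}
Let $\Delta=(1-k)\varepsilon_1-\varepsilon_2>0$, $m=\lceil1/\beta\rceil$, and
$C=1+2nL_P$. The increasing function $\omega(t)=t+nL_P(2t)^\beta$ satisfies
$\omega(t)\le Ct^{1/m}$ on $[0,1]$. Therefore
\begin{equation}
 \theta=\min\Bigl\{1,\frac{\Delta}{2CL_d}\Bigr\}^m
 \ \text{ and }\ \eta=\Bigl(\frac\theta C\Bigr)^m
 \qquad\text{satisfy}\qquad
 \omega(\eta)\le\theta,\quad L_d\,\omega(\theta)\le\frac\Delta2.
 \label{eq:scales}
\end{equation}
These rationals have polynomial length because $m$ is fixed. Apply
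Lemma~\ref{lem:envelope}, with this $\eta$, to the coordinates of $P$ and to
$r/D$, and output the instance
\[
 f=(\widetilde{P_1},\ldots,\widetilde{P_n}),\qquad p=\widetilde{r/D},\qquad
 \delta=\frac{\Delta}{2D},\qquad\lambda=nM.
\]
Both $f$ and $p$ are $\lambda$-Lipschitz, so every answer is a point $x$ of
type (CO1).

\paragraph{The decoder.}
Let $A=S(x)\cup S(f(x))\cup P(S(x))$, a set of at most $3(n+1)$ points. For
all $a,b\in A$, test
\[
 a\ \text{for (N1)},\quad (a,P(a),a)\ \text{for (N2)},\quad
 (a,b)\ \text{for (N3)},\quad (a,P(a),b,P(b))\ \text{for (N4)},
\]
and return any answer found. This takes polynomial time.

\paragraph{Some test succeeds.}
Suppose that none does, and let $a,b\in A$. The first orientation of (N2) at
$(a,P(a),a)$ evaluates $d$ at the pair $(P(a),P(P(a)))$. The first two tests
therefore give
\begin{equation}
 r(P(a))\le k\,r(a)+\varepsilon_2<r(a)-\Delta.
 \label{eq:descent}
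\end{equation}
In particular $P(a)\ne a$, and likewise $P(b)\ne b$, so the last two tests
give
\begin{equation}
 \|P(a)-P(b)\|_1\le L_P\|a-b\|_1^\beta,\qquad
 |r(a)-r(b)|\le L_d\,\omega(\|a-b\|_1).
 \label{eq:regular}
\end{equation}
By \eqref{eq:sandwich}, there are $v\in S(x)$ with $r(v)\le Dp(x)$ and
$w\in S(f(x))$ with $r(w)\ge Dp(f(x))$. Then (CO1) and \eqref{eq:descent}
yield
\begin{equation}
 r(w)\ \ge\ r(v)-\Delta/2\ >\ r(P(v))+\Delta/2.
 \label{eq:gap}
\end{equation}
On the other hand, each $f_i(x)$ lies between two values of $P_i$ on $S(x)$,
and $S(x)$ has diameter at most $2\eta$. By \eqref{eq:regular}, we get
$|f_i(x)-P_i(v)|\le L_P(2\eta)^\beta$, and hence
\begin{equation}
 \|w-P(v)\|_1\le\|w-f(x)\|_1+\|f(x)-P(v)\|_1\le\omega(\eta)\le\theta.
 \label{eq:close}
\end{equation}
Both $w$ and $P(v)$ belong to $A$, so \eqref{eq:regular} and \eqref{eq:scales}
give $|r(w)-r(P(v))|\le\Delta/2$. This contradicts \eqref{eq:gap}.
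\end{proof}

\subsection{The $\CLS$-hardness of $\beta$-\textsc{Projected-Nadler}}

The following reduction is due to \cite{VX26}.

\begin{lemma}
\label{lem:hardness}
\CLO{} reduces to \PN.
\end{lemma}

\begin{proof}
Given $(f,p,\delta,\lambda)$, we may assume $\delta\le1$, since decreasing
$\delta$ only removes answers. Let $\Pi(x,z)=f(x)$, the exact projection onto
$\{f(x)\}$. Let $d(x,x)=0$ and $d(x,y)=1+\max\{p(x),p(y)\}$ for $x\ne y$; a
comparison gate on $\|x-y\|_1$ distinguishes the two cases. All nonzero values
of $d$ lie in $[1,2]$. Thus the triangle inequality holds and Cauchy sequences
are eventually constant, so $d$ is a complete metric. Take
\[
 D=2,\quad k=1-\delta/2,\quad\varepsilon_1=1/2,\quad\varepsilon_2=\delta/8,
 \quad L_P=n\lambda,\quad L_d=\lambda,
\]
and note that $\varepsilon_2<(1-k)\varepsilon_1$.

\paragraph{Output (N1).}
From $d(x,f(x))<1$ we get $f(x)=x$, so $x$ satisfies (CO1).

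\paragraph{Output (N2).}
In either orientation $d(f(x),f(y))>k\,d(x,y)$, which forces $x\ne y$. One of
$x,y$ satisfies (CO1), since otherwise
$d(f(x),f(y))<d(x,y)-\delta\le k\,d(x,y)$.

\paragraph{Output (N3).}
As $t\le nt^\beta$ for $t\in[0,n]$, the same pair satisfies (CO2).

\paragraph{Output (N4).}
We have $|d(a,b)-d(a',b')|\le|p(a)-p(a')|+|p(b)-p(b')|$, so one of the pairs
$(a,a')$ and $(b,b')$ satisfies (CO3).
\end{proof}

\noindent Lemmas~\ref{lem:membership} and~\ref{lem:hardness} prove
Theorem~\ref{thm:main}.

\begin{remark}[H\"older local search]
The intermediate problem \HLO{} of \cite{VX26} is \CLO{} with
$\|x-y\|_1^\beta$ in (CO2) and (CO3). We did not need it, but its completeness
follows in the same way. For hardness, replace $\lambda$ by $n\lambda$. For
membership, given $(g,q,\delta,\lambda)$, define $m,C,\omega$ as above with
$L_P=\lambda$, and put $\theta=\min\{1,\delta/(2\lambda)\}^m$ and
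$\eta=(\theta/C)^m$. Let $x$ solve the instance
$(\widetilde g,\widetilde q,\delta/2,nM)$, with $\widetilde g$ formed
coordinatewise. By \eqref{eq:sandwich}, there are $v\in S(x)$ and
$w\in S(\widetilde g(x))$ with $q(w)\ge q(v)-\delta/2$. Unless $g$ violates
its H\"older bound on $S(x)$, the estimate \eqref{eq:close} gives
$\|w-g(v)\|_1\le\theta$. Then either $q$ violates its bound at $(w,g(v))$, or
$q(g(v))\ge q(w)-\delta/2\ge q(v)-\delta$.
\end{remark}

\section{Omitted Proofs in Section~\ref{sec:converse}}
\label{app:converse}

We work under the hypotheses of Theorem~\ref{thm:converse}, and continuity
always refers to $d$. For a bounded pseudometric $\rho$ on $X$, define the
pseudometric
\[
 T\rho(x,y)=H_\rho(F(x),F(y)).
\]

\subsection{A topological fact}

\begin{lemma}
\label{lem:continuous}
If the pseudometric $\rho$ is continuous on $X\times X$, then so is $T\rho$.
\end{lemma}

\begin{proof}
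Let $\gamma>0$. By compactness, there is $\eta>0$ such that $d(a,b)<\eta$
implies $\rho(a,b)\le\gamma$. Hence $H_d(A,B)<\eta$ implies
$H_\rho(A,B)\le\gamma$. Since $F$ is continuous, $T\rho(x',x)\to0$ as
$x'\to x$, and the triangle inequality gives joint continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Let $K_t=\bigcup_{x\in X}F^{[t]}(x)$. Then $K_0=X$ and
$K_{t+1}=\bigcup_{x\in K_t}F(x)$, so the sets $K_t$ decrease. For a bounded
function $\psi$ on $X\times X$, write $\|\psi\|_t=\sup_{K_t\times K_t}|\psi|$.

\paragraph{Step 1: The sets $K_t$ shrink to $x^*$.}
This is the usual compactness argument, also used in \cite{VX26}. We have
$e_{t+1}(x)=\sup_{u\in F(x)}e_t(u)$ and $F(x^*)=\{x^*\}$, so induction gives
$e_t(x)=(T^td)(x,x^*)$. By Lemma~\ref{lem:continuous}, each $e_t$ is
continuous. Choose $\gamma>0$ such that $U$ contains the open $\gamma$-ball
around $x^*$. The open sets $\{e_t<\gamma\}$ cover $X$, so for some $N$ those
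with $t\le N$ already do. If $e_t(x)<\gamma$, then $F^{[t]}(x)\subseteq U$,
and so $e_j(x)\le\sup_Ue_{j-t}$ for $j\ge t$. Consequently, for $j\ge N$,
\begin{equation}
 \sup_{y\in K_j}d(y,x^*)=\sup_Xe_j\le\max_{t\le N}\,\sup_Ue_{j-t}
 \longrightarrow0\qquad(j\to\infty).
 \label{eq:shrink}
\end{equation}

\paragraph{Step 2: A metric in which they shrink geometrically.}
Define
\[
 \sigma(x,y)=\sum_{j\ge0}(c/2)^j\,H_d\bigl(K_j\cup\{x\},\,K_j\cup\{y\}\bigr).
\]
The $j$th Hausdorff distance is a pseudometric in $(x,y)$, is at most
$d(x,y)$, and vanishes when $x,y\in K_j$. Thus $\sigma\le2d$ is a continuous
pseudometric. On $K_t\times K_t$ only the terms with $j>t$ remain, so with
$R=\operatorname{diam}_d(X)$,
\begin{equation}
 \|\sigma\|_t\le R\,(c/2)^t.
 \label{eq:decay}
\end{equation}
Moreover, $\sigma$ is a metric. If $x\ne y$, we may assume $x\ne x^*$. By
\eqref{eq:shrink}, $\dist_d(x,K_j\cup\{y\})>0$ for large $j$, and then the
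$j$th term is positive.

\paragraph{Step 3: The contracting metric.}
Let $\rho_0=0$ and $\rho_{m+1}=\sigma+c^{-1}T\rho_m$. These are continuous
pseudometrics by Lemma~\ref{lem:continuous}. Since $F$ maps $K_t$ into
$K_{t+1}$, inequality \eqref{eq:perturb} gives
$\|T\rho-T\rho'\|_t\le\|\rho-\rho'\|_{t+1}$ for all bounded pseudometrics
$\rho,\rho'$. Applying this $m$ times and using $\rho_1-\rho_0=\sigma$ with
\eqref{eq:decay}, we obtain
\[
 \|\rho_{m+1}-\rho_m\|_0\le c^{-m}\|\sigma\|_m\le R\,2^{-m}.
\]
Hence $\rho_m$ converges uniformly to a continuous pseudometric $\rho$. By
\eqref{eq:perturb}, $T\rho_m\to T\rho$, and therefore
\[
 \rho=\sigma+c^{-1}T\rho.
\]
It follows that $\rho\ge\sigma$ is a metric and that $T\rho\le c\rho$.

\paragraph{Step 4: Topology and error transfer.}
The identity map $(X,d)\to(X,\rho)$ is a continuous bijection from a compact
space to a metric space. It is thus a homeomorphism, and its inverse is
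uniformly continuous. Choose $\eta>0$ such that $\rho(x,y)\le\eta$ implies
$d(x,y)\le\varepsilon$, and set $D_{c,\varepsilon}=(\varepsilon/\eta)\rho$.
Rescaling changes neither the topology nor the contraction factor, so all
three properties hold. \qed

\end{document}
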